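\documentclass[runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd,enumerate}

\newcommand{\I}[1]{\llbracket #1\rrbracket}
\newcommand{\Lo}[1]{\I{#1}^{-}}
\newcommand{\Up}[1]{\I{#1}^{+}}
\newcommand{\Sys}{\mathsf{S}}
\newcommand{\Sysc}{\mathsf{S}_{\omega}}
\newcommand{\ax}[1]{(\mathrm{#1})}
\newcommand{\tm}[1]{\mathsf{#1}}
\newcommand{\True}{\tm{True}}
\newcommand{\False}{\tm{False}}
\newcommand{\Bool}{\tm{Bool}}
\newcommand{\Str}{\tm{Str}\,}
\newcommand{\rec}{\tm{rec}\,}
\newcommand{\fix}{\tm{fix}\,}
\newcommand{\fold}{\tm{fold}}
\newcommand{\unfold}{\tm{unfold}}
\newcommand{\hd}{\tm{hd}}
\newcommand{\tl}{\tm{tl}}
\newcommand{\map}{\tm{map}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\rto}{\Rightarrow}
\newcommand{\eqv}{\dashv\vdash}
\newcommand{\up}{{\uparrow}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Con}{\mathcal{C}}
\newcommand{\Frag}{\mathcal{F}}

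\title{The Exact Role of Well-Filteredness in Infinitary Refinement Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Riba and Kejikian showed that their infinitary refinement type system for Scott
domains is complete for a class of first-order judgments without Bonsangue and
Kok's well-filteredness rule. We determine exactly how far this result extends.
For an arbitrary specification, we characterize the denotations all of whose
terms can be typed without that rule. It follows that, on non-degenerate types,
the rule can be dispensed with precisely up to type level two. For countable
specifications we also eliminate complete distributivity, in favour of the
frame and coframe laws.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper is about the rules needed to prove temporal specifications of
higher-order programs on infinite data. A basic example is
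\[
\begin{array}{rcl}
\map &:& (\sigma\to\tau)\longrightarrow\Str\sigma\longrightarrow\Str\tau\\
\map\ f\ (a::x) &=& (f\ a)::(\map\ f\ x)
\end{array}
\]
Write $\psi\rto\varphi$ for the property of taking arguments which satisfy
$\psi$ to results which satisfy $\varphi$. If $f$ has this property and all
elements of $x$ satisfy $\psi$, then all elements of $(\map\ f\ x)$ satisfy
$\varphi$. The same holds with ``some'', ``infinitely many'' or ``almost all''
in place of ``all''. With $\heartsuit$ one of the modalities $\Box$,
$\Diamond$, $\Box\Diamond$, $\Diamond\Box$, this is the judgment
\begin{equation}
\label{eq:map}
\vdash\map:\{\sigma\to\tau\mid\psi\rto\varphi\}\to
\{\Str\sigma\mid\heartsuit[\hd]\psi\}\to\{\Str\tau\mid\heartsuit[\hd]\varphi\}
\end{equation}

Such judgments belong to the type system of Riba and Kejikian~\cite{rk}, which
recasts Bonsangue and Kok's infinitary extension~\cite{bk} of Abramsky's Domain
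Theory in Logical Form~\cite{abramsky}. The full system is complete for the
Scott semantics. Two of its rules are singled out in~\cite[\S5]{rk} as possible
obstacles to a finitary version: the rule $\ax{WF}$, which reflects
well-filteredness, and the complete distributive law $\ax{D}$. The main theorem
of~\cite{rk} is that sound \emph{normal} judgments are derivable without
$\ax{WF}$. These are first-order judgments whose formulae use $\rto$ only
between finite formulae. They cover~\eqref{eq:map} when $\psi$ is finite and
$\varphi$ is a normal form. That theorem gives a sufficient condition only, and
its proof relies on $\ax{D}$.

Riba and Donadille~\cite{rd} have since obtained a finitary system which is
complete for a polarized fixpoint logic of Scott-open properties. Their system
contains a form of $\ax{WF}$, and their logic does not express $\Box\Diamond$.

We give a necessary and sufficient condition, for formulae and types of any
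shape. To each formula $\varphi$ we assign two sets
$\Lo\varphi\subseteq\Up\varphi$ which enclose its usual interpretation. Our
Main Theorem~\ref{thm:main} states that
\begin{quote}
$\I M$ maps $\Up\Gamma$ into $\Lo T$ if, and only if, $\Gamma\vdash N:T$ is
derivable without $\ax{WF}$ for every $N$ with $\I N=\I M$.
\end{quote}
Hence any completeness theorem for the system without $\ax{WF}$, whose
hypothesis depends only on $\Gamma$, $T$ and $\I M$, is a special case of this
one. When formulae and base types are countable, the equivalence remains true
with $\ax{D}$ replaced by the frame and coframe laws. These laws are infinitary
counterparts of quantifier rules of~\cite{rd}. The countability of formulae
cannot be dropped.

Two consequences make the boundary concrete. First, outside degenerate cases,
the system without $\ax{WF}$ is complete at a pure type exactly when this type
has level at most two (Theorem~\ref{thm:level}). Roughly, $\ax{WF}$ becomes
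necessary when a program receives a function whose argument is an infinite
object. Second, for non-trivial $\varphi$ and for element types such as streams
or trees of Booleans, \eqref{eq:map} is derivable without $\ax{WF}$ exactly
when $\psi$ defines a Scott-open set (Proposition~\ref{prop:map}).

\paragraph{Organization of the paper.}
The system of~\cite{rk} is recalled in \S\ref{sec:system}. The two new
interpretations appear in \S\ref{sec:sem} and the results in
\S\ref{sec:compl}. Remaining questions are in \S\ref{sec:future}. The longer
proofs are in Appendix~\ref{sec:app}.

\section{A Refinement Type System}
\label{sec:system}

Everything in this section comes from~\cite{rk}, except the system $\Sysc$.

\subsection{The Pure System}

Let $B$ range over a collection of sets, the \emph{base types}, which includes
$\Bool=\{\tm{tt},\tm{ff}\}$. \emph{Pure types} (which must be closed) and terms
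are given by
\[
\begin{array}{rcl}
\tau,\sigma &::=& B\mid\tau\times\sigma\mid\sigma\to\tau\mid X\mid\rec X.\tau\\
M,N &::=& x\mid\lambda x.M\mid MN\mid\fix x.M\mid\fold\,M\mid\unfold\,M\\
&\mid& \pair{M,N}\mid\pi_1M\mid\pi_2M\mid a\mid\tm{case}\ M\ [a\mapsto N_a]_{a\in B}
\end{array}
\]
with the usual typing rules. We regard each subterm as carrying its pure type.

\begin{example}
Streams have type $\Str\sigma:=\rec X.\,\sigma\times X$. We use the closed terms
$\hd:=\lambda s.\pi_1(\unfold\,s)$, $\tl:=\lambda s.\pi_2(\unfold\,s)$,
$\tm{Cons}:=\lambda h.\lambda t.\fold\pair{h,t}$ and
\[
\map:=\lambda f.\,\fix g.\,\lambda x.\ \tm{Cons}\ (f\,(\hd\,x))\ (g\,(\tl\,x)).
\]
\end{example}

\subsection{The Infinitary Logic}

The formulae $\varphi\in\Lang(\tau)$ are built with set-indexed conjunctions
and disjunctions, and with the following modalities:
\begin{itemize}
\item $[a]\in\Lang(B)$ for $a\in B$;
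\item $[\pi_i]\varphi\in\Lang(\tau_1\times\tau_2)$ for $\varphi\in\Lang(\tau_i)$;
\item $[\fold]\varphi\in\Lang(\rec X.\tau)$ for $\varphi\in\Lang(\tau[\rec X.\tau/X])$;
\item $(\psi\rto\varphi)\in\Lang(\sigma\to\tau)$ for $\psi\in\Lang(\sigma)$ and
$\varphi\in\Lang(\tau)$.
\end{itemize}
The empty conjunction is $\True$, the empty disjunction is $\False$, and
$\pair{\varphi,\psi}$ is $[\pi_1]\varphi\land[\pi_2]\psi$. The symbol
$\triangle$ ranges over $\pi_1,\pi_2,\fold$. On streams we set
$[\hd]:=[\fold][\pi_1]$, $\bigcirc:=[\fold][\pi_2]$,
$\Box\varphi:=\bigwedge_n\bigcirc^n\varphi$ and
$\Diamond\varphi:=\bigvee_n\bigcirc^n\varphi$.

A formula is \emph{finite} if its conjunctions are finite and its disjunctions
are empty. It is \emph{countable} if all its index sets are countable. It is
\emph{propositional} if it is built from finite formulae by $\bigwedge$ and
$\bigvee$ alone. A \emph{normal form} is a conjunction of disjunctions of
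finite formulae.

Deduction is the least relation $\vdash$ between formulae of the same type which
is a preorder, has $\bigwedge$ and $\bigvee$ as infima and suprema, and is
closed under the rules in Figure~\ref{fig:ded}. These rules also define a
consistency predicate $\Con$ on finite formulae.

\begin{figure}[t]
\small
\begin{gather*}
[a]\land[b]\vdash\False\ \ (a\neq b)
\qquad
\ax{D}\ \ \textstyle\bigwedge_{i\in I}\bigvee_{j\in J_i}\varphi_{i,j}\vdash
\bigvee_{f\in\prod_iJ_i}\bigwedge_{i\in I}\varphi_{i,f(i)}
\\[1ex]
\frac{\psi\vdash\varphi}{[\triangle]\psi\vdash[\triangle]\varphi}
\qquad
\textstyle\bigwedge_i[\triangle]\varphi_i\vdash[\triangle]\bigwedge_i\varphi_i
\qquad
[\triangle]\bigvee_i\varphi_i\vdash\bigvee_i[\triangle]\varphi_i
\\[1ex]
\textstyle\bigwedge_i(\psi\rto\varphi_i)\vdash\psi\rto\bigwedge_i\varphi_i
\qquad
\bigwedge_i(\psi_i\rto\varphi)\vdash(\bigvee_i\psi_i)\rto\varphi
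\\[1ex]
\frac{\psi'\vdash\psi\quad\varphi\vdash\varphi'}{\psi\rto\varphi\vdash\psi'\rto\varphi'}
\qquad
\ax{F}\,\frac{\psi\text{ finite}\qquad I\neq\emptyset}
{\psi\rto\bigvee_{i\in I}\varphi_i\vdash\bigvee_{i\in I}(\psi\rto\varphi_i)}
\\[1ex]
\ax{C}\,\frac{\Con(\psi)}{\psi\rto\False\vdash\False}
\quad
\Con(\True)\quad\Con([a])\quad
\frac{\Con(\varphi)}{\Con([\fold]\varphi)}\quad
\frac{\Con(\varphi)\quad\Con(\psi)}{\Con(\pair{\varphi,\psi})}
\\[1ex]
\frac{\Con(\psi)\quad\psi\vdash\varphi\quad\varphi\text{ finite}}{\Con(\varphi)}
\quad
\frac{\begin{array}{l}
I\text{ finite};\ \Con(\psi_i)\text{ and }\Con(\varphi_i)\text{ for all }i\in I;\\
\bigwedge_{j\in J}\psi_j\vdash\False\text{ or }\Con(\bigwedge_{j\in J}\varphi_j)
\text{ for all }J\subseteq I\end{array}}
{\Con(\bigwedge_{i\in I}(\psi_i\rto\varphi_i))}
\end{gather*}
\caption{Deduction and consistency.\label{fig:ded}}
\end{figure}

\subsection{Refinement Types}

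\emph{Types} are given by
$T,U::=\tau\mid\{\tau\mid\varphi\}\mid T\times U\mid U\to T$. Erasing the
formulae gives a pure type $|T|$. We abbreviate $\{\tau\mid\varphi\}$ to
$\varphi$. Subtyping $\preceq$ is the least preorder which is covariant in
products and codomains, is contravariant in domains, and satisfies
\begin{gather*}
T\preceq|T|\qquad\tau\preceq\{\tau\mid\True\}\qquad
\{\tau\mid\psi\}\preceq\{\tau\mid\varphi\}\ \text{ if }\psi\vdash\varphi\\
\{\tau\mid\varphi\}\times\{\sigma\mid\psi\}\simeq\{\tau\times\sigma\mid\pair{\varphi,\psi}\}\\
\{\sigma\mid\psi\}\to\{\tau\mid\varphi\}\simeq\{\sigma\to\tau\mid\psi\rto\varphi\}
\end{gather*}
where $\simeq$ means subtyping in both directions. Reading $\tau$ as
$\{\tau\mid\True\}$ and applying the last two laws yields a formula $\varphi_T$
with $T\simeq\{|T|\mid\varphi_T\}$. By induction on subtyping, $U\preceq T$
implies $\varphi_U\vdash\varphi_T$. The typing rules are those of the pure
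system and those in Figure~\ref{fig:typ}. We call $\ax{{\land}R}$,
$\ax{{\lor}L}$ and $\ax{Sub}$ \emph{structural}.

\begin{figure}[t]
\small
\begin{gather*}
\ax{{\land}R}\,\frac{|\Gamma|\vdash M:\tau\quad(\Gamma\vdash M:\varphi_i)_{i}}
{\Gamma\vdash M:\bigwedge_i\varphi_i}
\qquad
\ax{Sub}\,\frac{\Gamma'\preceq\Gamma\quad\Gamma\vdash M:T\quad T\preceq T'}{\Gamma'\vdash M:T'}
\\[1ex]
\ax{{\lor}L}\,\frac{|\Gamma|,x:\sigma,|\Gamma'|\vdash M:|T|\quad
(\Gamma,x:\psi_i,\Gamma'\vdash M:T)_{i}}{\Gamma,x:\bigvee_i\psi_i,\Gamma'\vdash M:T}
\\[1ex]
\frac{(x:T)\in\Gamma}{\Gamma\vdash x:T}\qquad
\frac{\Gamma,x:U\vdash M:T}{\Gamma\vdash\lambda x.M:U\to T}\qquad
\frac{\Gamma\vdash M:U\to T\quad\Gamma\vdash N:U}{\Gamma\vdash MN:T}
\\[1ex]
\frac{\Gamma\vdash\fix x.M:\psi\quad\Gamma,x:\psi\vdash M:\varphi}
{\Gamma\vdash\fix x.M:\varphi}\ (\varphi,\psi\text{ finite})
\qquad
\frac{\Gamma\vdash M:T\quad\Gamma\vdash N:U}{\Gamma\vdash\pair{M,N}:T\times U}
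\\[1ex]
\frac{\Gamma\vdash M:T_1\times T_2}{\Gamma\vdash\pi_iM:T_i}\qquad
\frac{\Gamma\vdash M:[\pi_i]\varphi}{\Gamma\vdash\pi_iM:\varphi}\qquad
\frac{\Gamma\vdash M_i:\varphi\quad\Gamma\vdash M_{3-i}:\tau_{3-i}}
{\Gamma\vdash\pair{M_1,M_2}:[\pi_i]\varphi}
\\[1ex]
\frac{\Gamma\vdash M:\varphi}{\Gamma\vdash\fold\,M:[\fold]\varphi}\qquad
\frac{\Gamma\vdash M:[\fold]\varphi}{\Gamma\vdash\unfold\,M:\varphi}\qquad
\frac{}{\Gamma\vdash a:[a]}
\\[1ex]
\frac{\Gamma\vdash M:[b]\quad\Gamma\vdash N_b:T\quad(|\Gamma|\vdash N_a:|T|)_{a\in B}}
{\Gamma\vdash\tm{case}\ M\ [a\mapsto N_a]_{a\in B}:T}
\end{gather*}
\caption{Typing rules.\label{fig:typ}}
\end{figure}

We write $\Sys$ for the system just described. It is the system of the main
theorem of~\cite{rk}. It does \emph{not} contain the rule
\[
\ax{WF}\qquad\textstyle
(\bigwedge_{i\in I}\psi_i)\rto\varphi\ \vdash\
\bigvee_{J\subseteq I\text{ finite}}\big((\bigwedge_{j\in J}\psi_j)\rto\varphi\big)
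\]
in which the $\psi_i$ are finite, and $\varphi$ is built from finite formulae by
disjunctions and finite conjunctions.

\begin{definition}
The system $\Sysc$ is obtained from $\Sys$ by allowing only countable formulae
and by replacing $\ax{D}$ with the frame and coframe laws
\[
\textstyle
\ax{Fr}\ \ \theta\land\bigvee_i\varphi_i\vdash\bigvee_i(\theta\land\varphi_i)
\qquad
\ax{CoFr}\ \ \bigwedge_i(\theta\lor\varphi_i)\vdash\theta\lor\bigwedge_i\varphi_i
\]
\end{definition}

Both laws follow from $\ax{D}$, so whatever is derivable in $\Sysc$ is derivable
in $\Sys$. Unless stated otherwise, derivability refers to $\Sys$.

\section{Semantics}
\label{sec:sem}

\subsubsection{Scott Domains.}
Each pure type $\tau$ denotes a Scott domain $\I\tau$, that is, a
bounded-complete algebraic cpo. Base types are flat, products are ordered
componentwise, $\I{\sigma\to\tau}$ consists of the continuous functions, and
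$\fold,\unfold$ denote inverse isomorphisms. Terms denote continuous functions,
and $\fix$ denotes the least fixpoint. The letters $d,e$ always stand for finite
elements, and $\up d:=\{x\mid x\geq d\}$.

Each $\varphi\in\Lang(\tau)$ denotes an upward-closed set
$\I\varphi\subseteq\I\tau$. Conjunctions and disjunctions are intersections and
unions, $\I{[a]}=\{a\}$, the modalities $[\pi_i]$ and $[\fold]$ are inverse
images under $\pi_i$ and $\unfold$, and
$\I{\psi\rto\varphi}=\{f\mid f(\I\psi)\subseteq\I\varphi\}$. We put
$\I T:=\I{\varphi_T}$, and $\I\Gamma:=\prod_i\I{U_i}$ for
$\Gamma=x_1:U_1,\dots,x_n:U_n$. A judgment $\Gamma\vdash M:T$ is \emph{sound} if
$|\Gamma|\vdash M:|T|$ and $\I M$ maps $\I\Gamma$ into $\I T$.

We use the following results of~\cite[\S3--4]{rk}. Their finitary part goes back
to Abramsky~\cite{abramsky}.

\begin{proposition}
\label{prop:known}
\begin{enumerate}[(1)]
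\item A finite formula denotes $\emptyset$ or some $\up d$. Each $\up d$ is
denoted by a finite formula, and each upward-closed set by a normal form. We fix
a finite formula $\delta_d$ with $\I{\delta_d}=\up d$.
\item For finite $\psi,\varphi$, we have $\psi\vdash\varphi$ iff
$\I\psi\subseteq\I\varphi$, and $\Con(\psi)$ iff $\I\psi\neq\emptyset$.
\item If $e\leq\I M(d_1,\dots,d_n)$, then
$x_1:\delta_{d_1},\dots,x_n:\delta_{d_n}\vdash M:\delta_e$ is derivable.
\item A judgment is sound iff it is derivable in $\Sys+\ax{WF}$.
\end{enumerate}
\end{proposition}

Items (2) and (3) also hold in $\Sysc$, with the same proofs. We check this in
\S\ref{app:fin}.

\subsubsection{Lower and Upper Semantics.}
The rules $\ax{F}$ and $\ax{C}$ analyse a hypothesis $\psi\rto\varphi$ only at
finite arguments. The next definition turns this restriction into a semantics.

\begin{definition}
For $\varphi\in\Lang(\tau)$, the sets $\Lo\varphi,\Up\varphi\subseteq\I\tau$ are
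defined by the same clauses as $\I\varphi$, except that
\[
\begin{array}{rcl}
\Lo{\psi\rto\varphi}&:=&\{f\mid f(x)\in\Lo\varphi\text{ for all }x\in\Up\psi\}\\[.5ex]
\Up{\psi\rto\varphi}&:=&\{f\mid f(d)\in\Up\varphi\text{ for all finite }d\in\Lo\psi\}
\end{array}
\]
For a \emph{sign} $s\in\{-,+\}$, we put $\I T^s:=\I{\varphi_T}^s$ and
$\I\Gamma^s:=\prod_i\I{U_i}^s$.
\end{definition}

\begin{lemma}
\label{lem:basic}
The sets $\Lo\varphi$ and $\Up\varphi$ are upward-closed, and
$\Lo\varphi\subseteq\I\varphi\subseteq\Up\varphi$. The three sets coincide if
$\varphi$ is propositional. If $\psi$ is finite and $\I\psi=\up d$, then
$\I{\psi\rto\varphi}^s=\{f\mid f(d)\in\I\varphi^s\}$.
\end{lemma}

\begin{proof}
The first claim is an induction on $\varphi$. If the three interpretations of
$\psi$ are empty, then those of $\psi\rto\varphi$ are the whole domain. If they
all equal $\up d$, then by monotonicity each interpretation of $\psi\rto\varphi$
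asks that $f(d)$ lie in the corresponding interpretation of $\varphi$. The other
claims follow by induction. \qed
\end{proof}

\begin{proposition}[Soundness of Deduction]
\label{prop:sound}
Let $s$ be a sign. If $\psi\vdash\varphi$ then $\I\psi^s\subseteq\I\varphi^s$.
Hence $U\preceq T$ implies $\I U^s\subseteq\I T^s$.
\end{proposition}

\begin{proof}
We use induction on derivations, for both signs together. The rules without
$\rto$ are laws of sets and inverse images. The monotonicity rule for $\rto$
uses the opposite sign for its first premise. The two rules distributing $\rto$
hold by definition. In $\ax{F}$, both sides denote the whole domain if
$\I\psi=\emptyset$, since $I\neq\emptyset$. Otherwise $\I\psi=\up d$, and by
Lemma~\ref{lem:basic} both sides say that $f(d)\in\bigcup_i\I{\varphi_i}^s$. In
$\ax{C}$ we have $\I\psi=\up d$, so the left side is empty. \qed
\end{proof}

\begin{example}
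No finite stream satisfies $\Box[\hd][\tm{tt}]$. Hence
$\Up{\Box[\hd][\tm{tt}]\rto[\tm{tt}]}$ contains every function, including
$\bot$. The right side of the corresponding instance of $\ax{WF}$ is
propositional and fails at $\bot$. So $\ax{WF}$ is not derivable in $\Sys$.
\end{example}

\begin{definition}[Strongly Sound Judgment]
A judgment $\Gamma\vdash M:T$ is \emph{strongly sound} if $|\Gamma|\vdash M:|T|$
and $\I M$ maps $\Up\Gamma$ into $\Lo T$.
\end{definition}

\section{Completeness}
\label{sec:compl}

\subsubsection{Characteristic Formulae.}
For $x\in\I\tau$, let $\chi_x:=\bigwedge_{d\leq x}\delta_d$. This propositional
formula denotes $\up x$. The following is proved in \S\ref{app:char}.

\begin{lemma}
\label{lem:char}
For every formula $\varphi$:
\begin{enumerate}[(a)]
\item $\chi_x\vdash\varphi$ for all $x\in\Lo\varphi$;
\item $\varphi\vdash\bigvee_{x\in\Up\varphi}\chi_x$.
\end{enumerate}
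\end{lemma}

By Proposition~\ref{prop:sound}, the sets $\Lo\varphi$ and $\Up\varphi$ are thus
the best propositional bounds on $\varphi$ that $\Sys$ can prove. We can now
reduce to finite judgments, as in~\cite{bk,rk}.

\begin{proposition}
\label{prop:compl}
Every strongly sound judgment is derivable in $\Sys$.
\end{proposition}

\begin{proof}
Let $\Gamma\vdash M:T$ be strongly sound. By Lemma~\ref{lem:char}(b),
$\ax{Sub}$ and $\ax{{\lor}L}$, it suffices to derive
$x_1:\chi_{u_1},\dots,x_n:\chi_{u_n}\vdash M:T$ for each $\vec u\in\Up\Gamma$.
Put $v:=\I M(\vec u)$. For each $e\leq v$, continuity gives $\vec d\leq\vec u$
with $e\leq\I M(\vec d)$. Since $\chi_{u_i}\vdash\delta_{d_i}$,
Proposition~\ref{prop:known}(3) gives $M$ the type $\delta_e$ in this context.
By $\ax{{\land}R}$ it has type $\chi_v$. Finally $v\in\Lo T$, so
$\chi_v\vdash\varphi_T$ by Lemma~\ref{lem:char}(a). \qed
\end{proof}

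\subsubsection{The Countable Case.}
The derivation above uses $\ax{D}$ and has one branch per point of $\Up\Gamma$.
Call a judgment \emph{countable} if its formulae and its base types are
countable. For such judgments we can do better.

\begin{proposition}
\label{prop:count}
Every strongly sound countable judgment is derivable in $\Sysc$.
\end{proposition}

The proof (\S\ref{app:count}) adapts the construction behind the
Rasiowa--Sikorski lemma for distributive lattices, due to Rauszer and
Sabalski~\cite{rs}. See~\cite{debrecht} for the related completeness of
countable geometric logic. What we add is the treatment of nested implications
and of typing. The restriction on formulae is necessary, even for the normal
judgments of~\cite{rk} (see \S\ref{app:count} again).

\begin{proposition}
\label{prop:uncount}
There is a normal form $\psi\in\Lang(\Str\Bool)$ such that
$x:\psi\vdash x:\False$ is sound, but is not derivable when $\ax{D}$ is replaced
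in $\Sys$ by $\ax{Fr}$, $\ax{CoFr}$ and $\ax{WF}$, with arbitrary index sets.
\end{proposition}

\subsubsection{Signs of Terms.}
Derivable judgments need not be strongly sound, since $x:U\vdash x:U$ is
derivable even if $\Lo U\neq\Up U$. To obtain a converse of
Proposition~\ref{prop:compl}, we track signs through terms.

A \emph{signed environment} $\rho$ for a pure context
$x_1:\sigma_1,\dots,x_n:\sigma_n$ is a list of pairs $(u_i,s_i)$, with
$u_i\in\I{\sigma_i}$ and $s_i$ a sign. For a refinement
$\Gamma=x_1:U_1,\dots,x_n:U_n$ of this context, $\rho\models\Gamma$ means that
$u_i\in\I{U_i}^{s_i}$ for all $i$. The \emph{value} of $M$ at $\rho$ is
$\I M(\vec u)$.

\begin{definition}
A term $M$ \emph{has sign $s$ at $\rho$} if its value lies in $\I T^s$ whenever
$\rho\models\Gamma$ and $\Gamma\vdash M:T$ is derivable in $\Sys$.
\end{definition}

A term of sign $-$ also has sign $+$. The next lemma is proved in
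\S\ref{app:sign}.

\begin{lemma}
\label{lem:sign}
The following hold at every signed environment $\rho$.
\begin{enumerate}[(1)]
\item The variable $x_i$ has sign $s_i$.
\item If $P$ has sign $-$ and $Q$ has sign $+$, then $PQ$ has sign $-$. If $P$
has sign $+$, and $Q$ has sign $-$ and a finite value, then $PQ$ has sign $+$.
\item If $N$ has sign $-$ at $\rho,(u,+)$ for all $u$, then $\lambda x.N$ has
sign $-$. If $N$ has sign $+$ at $\rho,(d,-)$ for all finite $d$, then
$\lambda x.N$ has sign $+$.
\item If $N$ has sign $+$ at $\rho,(u,-)$ for all $u$, then $\fix x.N$ has
sign $-$.
\item If $M$ is closed, $\rho\models\Gamma$ and $\Gamma\vdash M:T$ is derivable,
then $\I M\in\I T$.
\item Every closed term $\fix x.N$ has sign $-$.
\end{enumerate}
\end{lemma}

\subsubsection{Main Results.}
For a term $M$ in a context with variables $x_1,\dots,x_n$, let
\[
M^\circ:=(\fix g.\,\lambda x_1\dots\lambda x_n.M)\ x_1\cdots x_n
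\qquad(g\text{ fresh}).
\]
Note that $\I{M^\circ}=\I M$.

\begin{theorem}[Main Result]
\label{thm:main}
Let $\Gamma$ and $T$ be arbitrary, and let $|\Gamma|\vdash M:|T|$. The following
are equivalent.
\begin{enumerate}[(1)]
\item $\Gamma\vdash M:T$ is strongly sound.
\item $\Gamma\vdash N:T$ is derivable in $\Sys$ for every $|\Gamma|\vdash N:|T|$
with $\I N=\I M$.
\item $\Gamma\vdash M^\circ:T$ is derivable in $\Sys$.
\end{enumerate}
For countable judgments, the same holds with $\Sysc$ in place of $\Sys$.
\end{theorem}

\begin{proof}
Propositions~\ref{prop:compl} and~\ref{prop:count} show that (1) implies (2).
Clearly (2) implies (3). Assume (3), and recall that derivability in $\Sysc$
implies derivability in $\Sys$. Given $\vec u\in\Up\Gamma$, let
$\rho:=(u_i,+)_i$, so that $\rho\models\Gamma$. By items (6), (1) and (2) of
Lemma~\ref{lem:sign}, $M^\circ$ has sign $-$ at $\rho$. Hence
$\I M(\vec u)\in\Lo T$. \qed
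\end{proof}

Call a formula or a type $A$ \emph{upper-exact} if $\Up A=\I A$, and
\emph{lower-exact} if $\Lo A=\I A$.

\begin{remark}
\label{rem:exact}
Both classes contain the propositional formulae and are closed under
$\bigwedge$, $\bigvee$ and $[\triangle]$. Moreover:
\begin{itemize}
\item $\psi\rto\varphi$ is lower-exact if $\psi$ is upper-exact and $\varphi$ is
lower-exact;
\item $\psi\rto\varphi$ is upper-exact if $\psi$ is lower-exact, $\I\psi$ is
Scott-open and $\varphi$ is upper-exact.
\end{itemize}
The second item holds because each point of an open set is above a finite point
of that set. This alternation resembles the polarities of~\cite{rd}, but here
both classes admit arbitrary conjunctions and disjunctions.
\end{remark}

\begin{corollary}
\label{cor:exact}
Let $\Gamma\vdash M:T$ be sound, with $T$ lower-exact and all types in $\Gamma$
upper-exact. Then it is derivable in $\Sys$, and in $\Sysc$ if it is countable.

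Neither class can be enlarged. Let $\theta$ be a normal form with
$\I\theta=\I U$. If $x:U\vdash x:\theta$ is derivable in $\Sys$, then $U$ is
upper-exact. If $x:\theta\vdash x:U$ is derivable in $\Sys$, then $U$ is
lower-exact.
\end{corollary}

\begin{proof}
The judgment in the first part is strongly sound. In the second part,
Lemma~\ref{lem:sign}(1) gives $\Up U\subseteq\Up\theta=\I U$ and
$\I U=\Lo\theta\subseteq\Lo U$, respectively. \qed
\end{proof}

\begin{example}
In a normal judgment of~\cite{rk}, the types in the context are \emph{normal},
that is, pure or refined by a normal form. The result type follows the grammar
$T::=U\mid T\times T\mid U\to T$ with $U$ normal. By Remark~\ref{rem:exact},
Corollary~\ref{cor:exact} contains the main theorem of~\cite{rk}.

The inclusion is strict, even up to provable equivalence. With
$\theta:=\Box\Diamond[\hd][\tm{tt}]$, the formula
$\varphi:=\Box[\hd](\theta\rto\theta)$ describes the streams of stream functions
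which all preserve $\theta$. It is lower-exact. But $\Up\varphi$ is the whole
domain while $\bot\notin\Lo\varphi$, so $\varphi$ is not equivalent in $\Sys$ to
a normal form.
\end{example}

\subsubsection{Type Levels.}
We now ask at which pure types $\Sys$ derives \emph{all} sound judgments. Unfold
a pure type $\tau$ into a possibly infinite tree. The children of
$\tau_1\times\tau_2$ and of $\tau_1\to\tau_2$ are $\tau_1$ and $\tau_2$, and the
only child of $\rec X.\sigma$ is $\sigma[\rec X.\sigma/X]$. The types in this
tree are the \emph{components} of $\tau$. Those reached without moving to the
domain of an arrow are its \emph{results}. If $\sigma\to\sigma'$ is a result,
then $\sigma$ is an \emph{input} of $\tau$. The following adapts the classical
hierarchy of finite types.

\begin{definition}
A pure type has \emph{level $\leq0$} if its tree is finite and no infinite base
type is a component of one of its inputs. It has \emph{level $\leq k+1$} if all
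its inputs have level $\leq k$. It is \emph{proper} if its base types are
countable with at least two elements, and each of its components has a base type
among its results.
\end{definition}

For instance, a base type $\mathbb N$ and $\Bool\to\Bool$ have level $0$. The
types $\mathbb N\to\Bool$ and $\Str(\Str\Bool)$ have level $1$, and
$\Str\Bool\to\Bool$ has level $2$. All these types are proper. The last
condition in the definition of properness excludes one-point domains such as
$\rec X.X$.

\begin{theorem}
\label{thm:level}
\begin{enumerate}[(1)]
\item If $\tau$ has level $\leq1$, then $\I\psi\subseteq\I\varphi$ implies
$\psi\vdash\varphi$ in $\Sys$, for all $\psi,\varphi\in\Lang(\tau)$.
\item If $\sigma_1\to\dots\to\sigma_n\to\tau$ has level $\leq2$, then $\Sys$
derives every sound judgment $x_1:U_1,\dots,x_n:U_n\vdash M:T$ with
$|U_i|=\sigma_i$ and $|T|=\tau$.
\end{enumerate}
For proper types, the converses of (1) and (2) hold. In (2), countable judgments
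are derivable in $\Sysc$.
\end{theorem}

There is no restriction on the types of the subterms of $M$. So over countable
base types, every sound countable specification of the functions $\tm{filter}$,
$\tm{diag}$ and $\tm{bft}$ of~\cite{rk} is derivable with neither $\ax{WF}$ nor
$\ax{D}$. For $\map$, whose type can have level $3$, the answer is as follows.

\begin{proposition}
\label{prop:map}
Let $\sigma,\tau$ have level $\leq1$, and assume
$\emptyset\neq\I\varphi\neq\I\tau$. For each of the four choices of
$\heartsuit$, the judgment~\eqref{eq:map} is derivable in $\Sys$ if, and only
if, $\I\psi$ is Scott-open.
\end{proposition}

Thus~\eqref{eq:map} needs $\ax{WF}$ when $\psi=\Box[\hd][\tm{tt}]$, but not when
$\psi=\Diamond[\hd][\tm{tt}]$. Theorem~\ref{thm:level} and
Proposition~\ref{prop:map} are proved in \S\ref{app:level}.

\section{Future Work}
\label{sec:future}

Theorem~\ref{thm:main} characterizes derivability up to equality of denotations.
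By Lemma~\ref{lem:sign}(6), strong soundness also characterizes derivability for
each individual closed fixpoint. We do not characterize it for every individual
term, and no condition on Scott denotations can do so. Indeed $\lambda x.x$ has
every type $U\to U$, while $\fix g.\lambda x.x$ has this type only if
$\Lo U=\Up U$. A finer model would be needed.

The system $\Sysc$ is still infinitary, since its rules may have countably many
premises. It remains to be seen when these rules can be replaced by induction
principles in the style of~\cite{jr,rd}, and whether our results extend to the
sum types of~\cite{rd}.

\appendix
\section{Proofs}
\label{sec:app}

\subsection{The Finite Case}
\label{app:fin}

We check that items (2) and (3) of Proposition~\ref{prop:known} hold in $\Sysc$.
The argument is that of~\cite{abramsky,rk}. Soundness is inherited from $\Sys$.

For (2), we show that $\I\psi\neq\emptyset$ implies $\Con(\psi)$, and that
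$\I\psi\subseteq\I\varphi$ implies $\psi\vdash\varphi$. We use induction on the
maximal nesting depth of modalities in $\psi$ and $\varphi$. We may assume that
$\psi$ is a conjunction of modal formulae, and that $\varphi$ is modal or
$\False$. Depth $0$ and base types are immediate. At product and recursive
types, $\psi$ is equivalent to $\pair{\psi_1,\psi_2}$ or to $[\fold]\psi_1$. If
some $\I{\psi_i}$ is empty, then $\psi\vdash[\triangle]\False\vdash\False$.
Otherwise both claims follow from the induction hypothesis for the $\psi_i$.

At arrow types, $\psi=\bigwedge_{i\in I}(\gamma_i\rto\theta_i)$. Implications
whose antecedent denotes $\emptyset$ are provable from $\True$, so we discard
them, in $\psi$ and in $\varphi$. For $J\subseteq I$ put
$\gamma_J:=\bigwedge_{j\in J}\gamma_j$, and similarly $\theta_J$. Then
$\psi\vdash\gamma_J\rto\theta_J$. If $\I{\gamma_J}\neq\emptyset=\I{\theta_J}$
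for some $J$, then $\psi\vdash\False$ by $\ax{C}$. Otherwise the last rule of
Figure~\ref{fig:ded} gives $\Con(\psi)$. In this case let
$J(x):=\{i\mid x\in\I{\gamma_i}\}$. The function taking $x$ to the least element
of $\I{\theta_{J(x)}}$ is continuous and lies in $\I\psi$. If
$\I\psi\subseteq\I\varphi$, we thus have $\varphi=(\gamma\rto\theta)$ with
$\I\gamma=\up d$ and $\I{\theta_{J(d)}}\subseteq\I\theta$. By induction
$\gamma\vdash\gamma_{J(d)}$ and $\theta_{J(d)}\vdash\theta$, so
$\psi\vdash\varphi$.

For (3) we use induction on $M$. By (2), finite formulae with the same
interpretation are interchangeable. The case $e=\bot$ is $\ax{{\land}R}$ with an
empty family. Variables, constants, pairs, projections, $\fold$ and $\unfold$
follow directly from their rules. The other cases are as follows.
\begin{itemize}
\item For $\lambda x.N$, write $\delta_e$ as a finite conjunction of formulae
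$\delta_{d'}\rto\delta_{e'}$. Each of them has $e'\leq\I N(\vec d,d')$.
\item For $PQ$, continuity gives $d'\leq\I Q(\vec d)$ such that $\I P(\vec d)$
satisfies $\delta_{d'}\rto\delta_e$.
\item For $\tm{case}$ with $e\neq\bot$, the tested term has a value $b\neq\bot$,
and $e\leq\I{N_b}(\vec d)$.
\item For $\fix x.N$, continuity gives $\bot=e_0,\dots,e_k=e$ with
$e_{j+1}\leq\I N(\vec d,e_j)$. We apply the rule for $\fix$ $k$ times. \qed
\end{itemize}

\subsection{Characteristic Formulae}
\label{app:char}

An \emph{observer} $c$ is one of the operations $[\pi_i](-)$, $[\fold](-)$ and
$\delta_d\rto(-)$. Its \emph{action} $h_c$ is respectively $\pi_i$, $\unfold$
and evaluation at $d$. In all three semantics, $c$ is interpreted as inverse
image under $h_c$. Observers preserve finite formulae and are monotone for
$\vdash$. Up to $\eqv$, they commute with all conjunctions and disjunctions, in
$\Sys$ as well as in $\Sysc$. For $\delta_d\rto(-)$ and disjunctions, this uses
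$\ax{F}$ and $\ax{C}$.

\begin{proof}[of Lemma~\ref{lem:char}]
By Proposition~\ref{prop:known}(1,2), we have $\delta_d\vdash\chi_d$, and
\begin{equation}
\label{eq:chi}
\chi_x\vdash\gamma\quad\text{whenever $\gamma$ is finite and $x\in\I\gamma$.}
\end{equation}

We first prove (b) for propositional $\varphi$. By $\ax{D}$, such a formula is
equivalent to a disjunction of conjunctions of finite formulae. So we may assume
$\varphi=\bigwedge_{i\in I}\gamma_i$ with each $\gamma_i$ finite. If a finite
subconjunction denotes $\emptyset$, then $\varphi\vdash\False$. Otherwise, for
each finite $J\subseteq I$ we have $\I{\bigwedge_{j\in J}\gamma_j}=\up d_J$ for
some $d_J$. The $d_J$ form a directed set whose supremum $x$ lies in
$\I\varphi$. Every $d\leq x$ is below some $d_J$, so $\varphi\vdash\delta_d$.
Hence $\varphi\vdash\chi_x$.

It follows that, for an arbitrary $\varphi$, (b) is equivalent to the existence
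of a propositional $\widehat\varphi$ with $\varphi\vdash\widehat\varphi$ and
$\I{\widehat\varphi}=\Up\varphi$. We prove (a) and this form of (b) together, by
induction on the formula. The cases of $[a]$, $\bigwedge$ and $\bigvee$ are
immediate.

\emph{Case of $c\varphi$ with $c=[\triangle](-)$.} By~\eqref{eq:chi}, we have
$\chi_x\vdash c\delta_e$ for all $e\leq h_c(x)$. So $\chi_x\vdash c\chi_{h_c(x)}$,
which gives (a). For (b), the formula $c\widehat\varphi$ is equivalent to a
propositional one.

\emph{Case of $\psi\rto\varphi$.} For (a), let $f\in\Lo{\psi\rto\varphi}$ and
$x\in\Up\psi$. For each $e\leq f(x)$ there is $d\leq x$ with $e\leq f(d)$, and
then $\chi_f\vdash\delta_d\rto\delta_e\vdash\chi_x\rto\delta_e$. Hence
$\chi_f\vdash\chi_x\rto\chi_{f(x)}$. Since $f(x)\in\Lo\varphi$, (a) for $\varphi$
gives $\chi_f\vdash\chi_x\rto\varphi$. Using (b) for $\psi$, we obtain
\[
\textstyle\chi_f\ \vdash\ (\bigvee_{x\in\Up\psi}\chi_x)\rto\varphi\ \vdash\ \psi\rto\varphi.
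\]
For (b), if $d\in\Lo\psi$ then $\delta_d\vdash\chi_d\vdash\psi$ by (a) for
$\psi$. Hence
\[
\textstyle\psi\rto\varphi\ \vdash\ \bigwedge_{d\in\Lo\psi}(\delta_d\rto\widehat\varphi).
\]
The right side denotes $\Up{\psi\rto\varphi}$. It is equivalent to a
propositional formula, because each $\delta_d\rto(-)$ is an observer. \qed
\end{proof}

\subsection{The Countable Case}
\label{app:count}

Fix a strongly sound countable judgment $x_1:U_1,\dots,x_n:U_n\vdash M:T$. Until
the end of the proof of Proposition~\ref{prop:count}, $\vdash$ refers to $\Sysc$.

We consider formulae whose pure types are built from the finitely many base
types occurring in $|T|$ and the $|U_i|$. There are countably many such types.
By Proposition~\ref{prop:known}(1), each has countably many finite elements.
Closing off in $\omega$ steps, we obtain a countable set $\Frag$ of countable
formulae with the following properties.
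\begin{itemize}
\item $\Frag$ contains $\varphi_T$, the $\varphi_{U_i}$, $\True$, $\False$ and
all the $\delta_d$. It is closed under subformulae.
\item Let $c$ be one of $[\triangle](-)$, $\theta\land(-)$, $\theta\lor(-)$,
$\theta\rto(-)$, $(-)\rto\theta$, with $\theta\in\Frag$. Subject to typing,
$\Frag$ is closed under $c$, and it contains both $\bigwedge_jc\varphi_j$ and
$\bigvee_jc\varphi_j$ whenever it contains $\bigwedge_j\varphi_j$ or
$\bigvee_j\varphi_j$.
\end{itemize}
Write $\Frag(\tau)$ for $\Frag\cap\Lang(\tau)$. Consider subsets of
$\Frag(\tau)$ which are upward-closed for $\vdash$. Such a set is a
\emph{left set} if it contains $\True$, is closed under binary conjunction, and
contains a disjunct of each of its disjunctions. It is a \emph{right set} if it
contains each conjunction in $\Frag(\tau)$ all of whose conjuncts it contains.

A left set $q$ does not contain $\False$. So by Proposition~\ref{prop:known}(2),
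the set $\{d\mid\delta_d\in q\}$ is directed. Let $p(q)$ be its supremum. Every
finite formula in $q$ holds at $p(q)$. A right set $r$ \emph{covers} a point $y$
if $\delta_e\in r$ for all $e\leq y$. In this case, $r$ contains every finite
formula of $\Frag(\tau)$ which holds at $y$.

We say that $\varphi\in\Frag$ is
\begin{itemize}
\item \emph{left-adequate} if $p(q)\in\Up\varphi$ for every left set
$q\ni\varphi$;
\item \emph{right-adequate} if $\varphi$ belongs to every right set which covers
a point of $\Lo\varphi$.
\end{itemize}
A relation $R(\psi_1,\dots,\psi_m;\varphi)$ on
$\Frag(\sigma_1)\times\dots\times\Frag(\sigma_m)\times\Frag(\tau)$ is
\emph{regular} if the following hold for formulae in $\Frag$, including empty
conjunctions and disjunctions.
\begin{enumerate}[(R1)]
\item If $R(\vec\psi;\varphi)$, $\psi'_i\vdash\psi_i$ for all $i$, and
$\varphi\vdash\varphi'$, then $R(\vec\psi';\varphi')$.
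\item If $R(\dots,\gamma_j,\dots;\varphi)$ for all $j$, then
$R(\dots,\bigvee_j\gamma_j,\dots;\varphi)$.
\item If $R(\vec\psi;\theta_j)$ for all $j$, then
$R(\vec\psi;\bigwedge_j\theta_j)$.
\end{enumerate}

\begin{lemma}
\label{lem:generic}
Let $R$ be regular. Let $f:\prod_i\I{\sigma_i}\to\I\tau$ be continuous, with
$R(\delta_{d_1},\dots,\delta_{d_m};\delta_e)$ whenever $e\leq f(\vec d)$. Let
the $\psi_i$ be left-adequate and $\varphi$ be right-adequate. If $f$ maps
$\prod_i\Up{\psi_i}$ into $\Lo\varphi$, then $R(\vec\psi;\varphi)$.
\end{lemma}

\begin{proof}
Suppose not. We build tuples $(\vec\psi^k;\varphi^k)$ of formulae in $\Frag$ on
which $R$ fails, starting from $(\vec\psi;\varphi)$, with
$\psi_i^{k+1}\vdash\psi_i^k$ and $\varphi^k\vdash\varphi^{k+1}$. A \emph{task} is
either an index $i$ with a disjunction in $\Frag(\sigma_i)$, or a conjunction in
$\Frag(\tau)$. List the tasks so that each occurs infinitely often. At stage $k$
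we leave the tuple unchanged, except in the following two cases.
\begin{itemize}
\item The task is $(i,\bigvee_j\gamma_j)$ and $\psi_i^k\vdash\bigvee_j\gamma_j$.
By $\ax{Fr}$, we have $\psi_i^k\vdash\bigvee_j(\psi_i^k\land\gamma_j)$, and this
disjunction is in $\Frag$. By (R1) and (R2), there is a $j$ such that $R$ still
fails with $\psi_i^{k+1}:=\psi_i^k\land\gamma_j$.
\item The task is $\bigwedge_j\theta_j$ and $\bigwedge_j\theta_j\vdash\varphi^k$.
By $\ax{CoFr}$, we have $\bigwedge_j(\varphi^k\lor\theta_j)\vdash\varphi^k$, and
this conjunction is in $\Frag$. By (R1) and (R3), there is a $j$ such that $R$
still fails with $\varphi^{k+1}:=\varphi^k\lor\theta_j$.
\end{itemize}
Now put
\begin{align*}
q_i&:=\{\gamma\in\Frag(\sigma_i)\mid\psi_i^k\vdash\gamma\text{ for some }k\},\\
r&:=\{\theta\in\Frag(\tau)\mid\theta\nvdash\varphi^k\text{ for all }k\}.
\end{align*}
The first kind of task makes each $q_i$ a left set. If a conjunction in
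$\Frag(\tau)$ is not in $r$, then the second kind of task excludes one of its
conjuncts from $r$. So $r$ is a right set. We have $\psi_i\in q_i$ and
$\varphi\notin r$.

By left-adequacy, $y:=f(p(q_1),\dots,p(q_m))$ lies in $\Lo\varphi$. Let
$e\leq y$. By continuity, there are $d_i$ with $\delta_{d_i}\in q_i$ and
$e\leq f(\vec d)$. So $R(\delta_{d_1},\dots,\delta_{d_m};\delta_e)$ holds. If
$\delta_e\notin r$, then (R1) gives $R(\vec\psi^k;\varphi^k)$ for large $k$,
which is false. Thus $r$ covers $y$. Right-adequacy now gives $\varphi\in r$, a
contradiction. \qed
\end{proof}

\begin{lemma}
\label{lem:adequate}
Every formula in $\Frag$ is left-adequate and right-adequate.
\end{lemma}

\begin{proof}
Let $c$ be an observer. For a set $t$ of formulae, put
$c^{-1}t:=\{\theta\in\Frag\mid c\theta\in t\}$. Since $c$ commutes with
$\bigwedge$ and $\bigvee$, the closure properties of $\Frag$ imply that $c^{-1}$
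preserves left sets and right sets. Moreover, $c\delta_e$ is a finite formula
which holds at $x$ exactly when $e\leq h_c(x)$. Hence
$p(c^{-1}q)\leq h_c(p(q))$ for each left set $q$, and $c^{-1}r$ covers $h_c(y)$
whenever $r$ covers $y$. It follows that observers preserve both kinds of
adequacy.

We now use induction on formulae. The case of $[a]$ holds because $[a]$ is
finite. The cases of $\bigwedge$ and $\bigvee$ follow from the definitions, and
$[\triangle](-)$ is an observer. It remains to treat $\psi\rto\varphi$.

Let $q$ be a left set containing $\psi\rto\varphi$, and let $d\in\Lo\psi$. The
right set $\{\theta\in\Frag\mid\delta_d\vdash\theta\}$ covers $d$. Since $\psi$
is right-adequate, we get $\delta_d\vdash\psi$. So $q$ contains
$\delta_d\rto\varphi$. This formula is left-adequate because $\varphi$ is, and
thus $p(q)(d)\in\Up\varphi$. Hence $p(q)\in\Up{\psi\rto\varphi}$.

Let $r$ be a right set covering some $f\in\Lo{\psi\rto\varphi}$. Define
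$R(\gamma;\theta)$ as $(\gamma\rto\theta)\in r$. This relation is regular, by the
monotonicity and distribution rules for $\rto$ and the closure properties of
$\Frag$. If $e\leq f(d)$, then the finite formula $\delta_d\rto\delta_e$ holds
at $f$, so $R(\delta_d;\delta_e)$. Lemma~\ref{lem:generic} gives
$(\psi\rto\varphi)\in r$. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:count}]
Let $R(\vec\psi;\varphi)$ mean that $x_1:\psi_1,\dots,x_n:\psi_n\vdash M:\varphi$
is derivable in $\Sysc$. The structural rules make $R$ regular. By
\S\ref{app:fin} and Lemma~\ref{lem:adequate}, Lemma~\ref{lem:generic} applies to
$f=\I M$, to the $\varphi_{U_i}$ and to $\varphi_T$. We conclude with
$\ax{Sub}$. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:uncount}]
Write $P(n,b)$ for $\bigcirc^n[\hd][b]$. Let $\psi$ be the conjunction of all
the formulae
\[
\textstyle
P(n,\tm{tt})\lor P(n,\tm{ff})\quad(n\in\mathbb N)
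\qquad\text{and}\qquad
\bigvee_nP(n,\alpha(n))\quad(\alpha\in\Bool^{\mathbb N}).
\]
A stream satisfying $\psi$ would be total, and would agree somewhere with its
own pointwise negation. So $\I\psi=\emptyset$ and the judgment is sound.

We use the classical failure of complete distributivity in the complete Boolean
algebra of regular open subsets of the Cantor space $\Bool^{\mathbb N}$. For
formulae of type $\Bool$, $\Str\Bool$ or $\Bool\times\Str\Bool$, define values
$v_n$ in this algebra by
\begin{gather*}
v_n([b]):=\{\alpha\mid\alpha(n)=b\},\qquad v_n([\pi_2]\varphi):=v_{n+1}(\varphi),\\
v_n([\pi_1]\varphi):=v_n(\varphi),\qquad v_n([\fold]\varphi):=v_n(\varphi),
\end{gather*}
and by reading $\bigwedge,\bigvee$ as infima and suprema. Derivations of sequents
at these three types involve no other types, so they do not use $\ax{WF}$.
Complete Boolean algebras satisfy $\ax{Fr}$ and $\ax{CoFr}$. Hence in the
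modified system, $\gamma\vdash\theta$ implies $v_n(\gamma)\leq v_n(\theta)$ for
all $n$.

A derivation of $x:U\vdash x:T$ uses only the variable rule and the structural
rules. By induction, it yields $v_0(\varphi_U)\leq v_0(\varphi_T)$. But the
complement of a point is dense in Cantor space. So every conjunct of $\psi$ has
value $1$, and $v_0(\psi)=1\not\leq0=v_0(\False)$. \qed
\end{proof}

\subsection{Signs of Terms}
\label{app:sign}

\begin{proof}[of Lemma~\ref{lem:sign}]
Fix $\rho$, a sign $s$, and a term $M$ with value $v$. Consider the following
property of judgments $\Gamma\vdash M:T$: if $\rho\models\Gamma$, then
$v\in\I T^s$. It holds when $T$ is pure. It is preserved by $\ax{{\land}R}$. It
is preserved by $\ax{Sub}$, by Proposition~\ref{prop:sound}. It is preserved by
$\ax{{\lor}L}$, since $\rho$ then satisfies the context of one of the premises
indexed by $i$. So in an induction on derivations, we need only examine the rule
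for the head constructor of $M$.

Item (1) is then immediate. Items (2) and (3) follow by unfolding the
definitions of $\Lo{U\to T}$ and $\Up{U\to T}$.

For (4), the premises are $\Gamma\vdash\fix x.N:\psi$ and
$\Gamma,x:\psi\vdash N:\varphi$, with $\varphi$ finite. By induction
$v\in\Lo\psi$, so $\rho,(v,-)\models\Gamma,x:\psi$. The value of $N$ at this
environment is $v$. Hence $v\in\Up\varphi$, and $\Up\varphi=\Lo\varphi$ by
Lemma~\ref{lem:basic}.

For (5), we prove a strengthening property. Suppose that
$\Gamma,\Delta\vdash M:T$ is derivable, that no variable of $\Gamma$ is free in
$M$, and that $\Up\Gamma\neq\emptyset$. We show that $\Delta\vdash M:T$ is
derivable, by induction on the derivation. For $\ax{{\lor}L}$ on a variable of
$\Gamma$, we apply the induction hypothesis to a premise with
$\Up{\psi_i}\neq\emptyset$. For every other rule, we apply it to all typing
premises and reapply the rule. In the case of $\ax{Sub}$, non-emptiness passes
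to the premise by Proposition~\ref{prop:sound}.

Now $\rho\models\Gamma$ implies $\Up\Gamma\neq\emptyset$. So in (5) the judgment
$\vdash M:T$ is derivable, and $\I M\in\I T$ by Proposition~\ref{prop:known}(4).

For (6), the rule for $\fix$ concludes with a finite formula $\varphi$. By (5),
we have $v\in\I\varphi=\Lo\varphi$. \qed
\end{proof}

\subsection{Type Levels}
\label{app:level}

\begin{lemma}
\label{lem:level}
If $\tau$ has level $\leq1$, then all formulae in $\Lang(\tau)$ are upper-exact
and lower-exact. If $\tau$ has level $\leq2$, then they are all lower-exact.
\end{lemma}

\begin{proof}
Let $\sigma$ have level $\leq0$. Its inputs denote finite posets and have level
$\leq0$, so $\sigma$ also has level $\leq1$. By induction on its finite tree,
$\I\sigma$ has no infinite strictly ascending chain. Hence each directed subset
of $\I\sigma$ has a maximum, and each upward-closed subset is open.

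The results of a type of level $\leq k$ have level $\leq k$. Both claims now
follow from Remark~\ref{rem:exact} by induction on formulae. The second claim
uses the first for the antecedents of implications. \qed
\end{proof}

\begin{lemma}
\label{lem:max}
If $\sigma$ is proper and does not have level $\leq0$, then $\I\sigma$ has a
maximal element which is not finite.
\end{lemma}

\begin{proof}
Call two elements \emph{inconsistent} if they have no upper bound. Let $m(\tau)$
be the number of maximal elements of $\I\tau$. Every element is below a maximal
one, so $m(\tau)$ is the largest size of a pairwise inconsistent set. Since
$\I\sigma$ has countably many finite elements, it suffices to show that
$m(\sigma)$ is uncountable.

Unfolding a recursive type preserves $m$. Moreover,
\begin{equation}
\label{eq:m}
m(\tau_1\times\tau_2)=m(\tau_1)\,m(\tau_2),\qquad
m(\tau_1\to\tau_2)\geq m(\tau_2)^{k},
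\end{equation}
where $k=\min(m(\tau_1),\aleph_0)$. To see the inequality, note that inconsistent
elements of a Scott domain have inconsistent finite approximants. So the maximal
elements of $\I{\tau_1}$ form a Hausdorff subspace, which therefore has $k$
pairwise disjoint non-empty open sets. These are the traces of Scott-open sets
$O_j$. The $O_j$ are pairwise disjoint, because every non-empty open set contains
a maximal element. Each choice of a maximal element of $\I{\tau_2}$ for each
$O_j$, with value $\bot$ elsewhere, defines a continuous function. Distinct
choices give inconsistent functions.

By properness and~\eqref{eq:m}, every component of $\sigma$ has $m\geq2$. So if
$m$ is finite at a product or an arrow, it is strictly smaller at both children.
Also, by properness, no branch ends in an infinite sequence of recursive types.
By K\"onig's lemma, a component with finite $m$ thus has a finite tree, and all
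its base types are finite.

If some input of $\sigma$ has infinite $m$, then~\eqref{eq:m} gives
$m\geq2^{\aleph_0}$ at some result, and hence at $\sigma$. Otherwise all inputs
have finite trees and finite base types. Since $\sigma$ does not have level
$\leq0$, its tree has an infinite branch $\sigma=\tau_0,\tau_1,\dots$, which
cannot enter an input. This branch contains infinitely many products, since
otherwise some $\tau_k$ would have no base type among its results.

At each product on the branch, fix two inconsistent elements of the factor off
the branch. Let $\alpha$ choose one of the two at each product. Define
$x_{\alpha,k}\in\I\sigma$ by starting from $\bot\in\I{\tau_k}$ and moving up to
the root. At a recursive type we apply $\fold$, at an arrow we form a constant
function, and at a product we pair with the chosen element. The $x_{\alpha,k}$
increase with $k$; let $x_\alpha$ be their supremum.

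Suppose that $\alpha$ and $\beta$ differ at some product. A composite of
projections, unfoldings and evaluations at $\bot$ takes $x_\alpha$ and $x_\beta$
to the two inconsistent elements fixed there. So $x_\alpha$ and $x_\beta$ are
inconsistent, and $m(\sigma)\geq2^{\aleph_0}$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:level}]
Item (1) follows from Lemmas~\ref{lem:level} and~\ref{lem:char}. The hypothesis
of (2) says that each $\sigma_i$ has level $\leq1$ and that $\tau$ has level
$\leq2$. So (2) and its countable version follow from Lemma~\ref{lem:level} and
Corollary~\ref{cor:exact}.

For the converses, we can \emph{lift} a formula from a result of a type to the
type itself, by applying $[\pi_i](-)$, $[\fold](-)$ and $\True\rto(-)$. In each
of the three semantics, lifting takes the empty set to the empty set and the
whole domain to the whole domain.

Suppose that $\tau$ is proper and does not have level $\leq1$. It has a result
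$\sigma\to\sigma'$ such that $\sigma$ does not have level $\leq0$. Take
$x\in\I\sigma$ maximal and not finite (Lemma~\ref{lem:max}). Then
$\Lo{\chi_x}=\I{\chi_x}=\{x\}$ is non-empty and has no finite element. Lifting
$\chi_x\rto\False$ gives a formula $\gamma_\tau\in\Lang(\tau)$ with
\[
\I{\gamma_\tau}=\emptyset\qquad\text{and}\qquad\Up{\gamma_\tau}=\I\tau.
\]
By Proposition~\ref{prop:sound}, $\gamma_\tau\vdash\False$ is not derivable. This
proves the converse of (1).

Suppose now that the hypothesis of (2) fails, for proper types. If some
$\sigma_i$ does not have level $\leq1$, take $U_i:=\gamma_{\sigma_i}$, the other
$U_j$ pure, and $T:=\{\tau\mid\False\}$. Otherwise $\tau$ has a result
$\sigma\to\sigma'$ such that $\sigma$ does not have level $\leq1$. Then take
$\Gamma$ pure, and let $T$ be the lifting of $\gamma_\sigma\rto\False$ to $\tau$,
so that $\I T=\I\tau$. In both cases $\Gamma\vdash N:T$ is sound for every $N$ of
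the right pure type, while $\Up\Gamma\neq\emptyset=\Lo T$. By
Theorem~\ref{thm:main}, the sound judgment $\Gamma\vdash(\fix y.y)^\circ:T$ is
not derivable. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:map}]
The judgment~\eqref{eq:map} is sound. The types $\sigma$, $\tau$, $\Str\sigma$
and $\Str\tau$ have level $\leq1$, so the three semantics agree on them
(Lemma~\ref{lem:level}). If $\I\psi$ is open, then the type in~\eqref{eq:map} is
lower-exact by Remark~\ref{rem:exact}, and Corollary~\ref{cor:exact} applies.

For the converse, we first show that $\map$ has sign $-$. The terms $\hd$, $\tl$
and $\tm{Cons}$ are closed and their types have level $\leq2$. So they have sign
$-$ at every environment, by Lemmas~\ref{lem:sign}(5) and~\ref{lem:level}.

Consider an environment in which $f$ has sign $+$, $g$ has sign $-$, and $x$ has
sign $-$ and a finite value. We apply Lemma~\ref{lem:sign}(2) repeatedly. The
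term $\hd\,x$ has sign $-$ and a finite value, so $f\,(\hd\,x)$ has sign $+$. The
terms $\tl\,x$ and $g\,(\tl\,x)$ have sign $-$. Hence
$\tm{Cons}\,(f\,(\hd\,x))\,(g\,(\tl\,x))$ has sign $-$, and so also sign $+$. By
items (3), (4) and (3) of Lemma~\ref{lem:sign}, its abstraction over $x$ has sign
$+$, the fixpoint over $g$ has sign $-$, and $\map$ has sign $-$.

Suppose that $\I\psi$ is not open. Let $O$ be its interior, and pick
$u\in\I\psi\setminus O$ and $v\in\I\varphi$. Let $h$ be the continuous function
with value $v$ on $O$ and $\bot$ elsewhere. All finite elements of $\I\psi$ lie
in $O$, so $h\in\Up{\psi\rto\varphi}$. The constant stream with value $u$
satisfies $\heartsuit[\hd]\psi$. Its image under $\I\map(h)$ is the constant
stream with value $\bot$. This stream does not satisfy $\heartsuit[\hd]\varphi$,
because $\bot\notin\I\varphi$. So $\I\map$ is not in the lower semantics of the
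type in~\eqref{eq:map}. Since $\map$ has sign $-$, the judgment is not derivable.
\qed
\end{proof}

\end{document}
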